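# The Giroux correspondence for big and small mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Giroux correspondence for contact 3-manifolds that need not be compact. Every such manifold is supported by an open book, whose monodromy lies in a possibly big mapping class group. The open book determines the contact structure, and two open books describe the same contact manifold exactly when they agree after locally finite positive stabilizations. Nothing is assumed about the ends of the manifold or about the contact structure near them.

This gives the Dehn twist coefficient (DTC) of Feller, Hubbard and Turner a meaning in contact topology. We show that an open contact 3-manifold is tight if and only if none of its monodromies has a negative DTC. We also show that a planar open book with compact binding components is tight if all its DTCs exceed one.

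## 1. Introduction

Throughout, manifolds are smooth, oriented and second countable, contact structures are positive and cooriented, and isotopies are ambient. An *open book* is a pair $(\Sigma,\varphi)$, where $\Sigma$ is a connected surface with nonempty boundary and $\varphi$ lies in $\mathrm{MCG}(\Sigma)$, the mapping class group relative to $\partial\Sigma$. Neither $\Sigma$ nor its boundary components need be compact. We call $\Sigma$ a *ribbon* if $\partial\Sigma$ accumulates at every end of $\Sigma$.

Let $M_\varphi$ be obtained from the mapping torus $\Sigma\times[0,1]/(x,1)\sim(\varphi(x),0)$ by collapsing the circle $\{x\}\times S^1$ for each $x\in\partial\Sigma$. It contains a binding $B$, and there is a fibration $\theta\colon M_\varphi\setminus B\to\mathbb R/\mathbb Z$. The closures of its fibers are the pages. The open book *supports* a contact structure $\xi$ on $M_\varphi$ if the following hold.

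* **(S1)** $\xi=\ker\alpha$, where $\alpha$ is positive on $B$ and $d\alpha$ is positive on the interior of every page.
* **(S2)** For every compact $C\subset M_\varphi$, the leaves of the characteristic foliations of the pages that meet $C$ lie in a common compact set.

Condition (S1) is Giroux's, and (S2) is vacuous if $\Sigma$ is compact.

**Theorem 1.**

*(a) An open book $(\Sigma,\varphi)$ supports a contact structure if and only if $\Sigma$ is a ribbon. This contact structure $\xi_\varphi$ is unique up to isotopy.*

*(b) Every connected contact 3-manifold without boundary is contactomorphic to some $(M_\varphi,\xi_\varphi)$.*

*(c) Two open books with ribbon pages give contactomorphic manifolds if and only if they become conjugate after positive stabilizations. It suffices to stabilize each of them twice.*

Here is what stabilization means. Cut $\Sigma$ into compact pieces along a locally finite family of disjoint arcs; arcs are always compact and properly embedded. To each piece $Q$ attach finitely many bands, one after another and away from the cutting arcs. After attaching the $i$-th band, choose a simple closed curve $c_i$ in the enlarged piece that runs once over this band. Let $A_Q=\tau_{c_1}\tau_{c_2}\cdots$ be the product of the positive Dehn twists. The enlarged surface with monodromy $\varphi\circ\prod_QA_Q$ is a *positive stabilization* of $(\Sigma,\varphi)$. For compact $\Sigma$ this is a finite sequence of positive Hopf plumbings.

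Condition (S2) cannot be dropped. For every $R>0$, the form $(dx+r^2d\theta)/(1+r^2)$ on the solid torus $\{r<R\}\subset S^1\times\mathbb R^2$ satisfies (S1) for the open book $(S^1\times[0,1),\mathrm{id})$. These solid tori realize uncountably many contactomorphism types [E91].

For a compact boundary component $\partial$ of an arbitrary surface, Feller, Hubbard and Turner [FHT] constructed a homogeneous quasimorphism $\omega_\partial\colon\mathrm{MCG}(\Sigma)\to\mathbb R$, the *Dehn twist coefficient* (DTC). It extends the fractional Dehn twist coefficient, which Honda, Kazez and Matić [HKM07] used to study tightness of closed contact manifolds. Theorem 1 supplies the contact manifolds that the DTC measures.

**Theorem 2.** *For a connected open contact 3-manifold $(M,\xi)$, the following are equivalent.*

1. *$\xi$ is tight.*
2. *Every open book for $(M,\xi)$ is right-veering: its monodromy sends no arc strictly to the left.*
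3. *$\omega_\partial(\varphi)\ge0$ for every open book $(\Sigma,\varphi)$ for $(M,\xi)$ and every compact component $\partial$ of $\partial\Sigma$.*

In the planar case, the DTCs of a single open book can certify tightness. The following extends a theorem of Ito and Kawamuro [IK].

**Proposition 3.** *Let $\Sigma$ be a planar ribbon whose boundary components are compact. If $\omega_\partial(\varphi)>1$ for every boundary component $\partial$, then $\xi_\varphi$ is tight.*

Since the DTC can be irrational [FHT, Theorem 2], we are led to ask the following.

**Question 4.** Does the standard contact $\mathbb R^3$ have an open book with an irrational DTC?

### Application: one mapping class group for each space of ends

Let $E$ be a nonempty closed subset of the Cantor set. By the classification of surfaces [BM], there is a unique surface $\Sigma_E$ with compact boundary components and space of ends $E$ in which every end is accumulated by genus and by boundary.

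**Corollary 5.** *The assignment $\varphi\mapsto(M_\varphi,\xi_\varphi)$ maps $\mathrm{MCG}(\Sigma_E)$ onto the set of contactomorphism types of connected open contact 3-manifolds with space of ends $E$. Its fibers are the stable equivalence classes of Theorem 1(c).*

*Proof.* A ribbon can be cut into compact disks along a locally finite family of arcs (Lemma 11). Hence $M_\varphi$ arises from a thickened page by a locally finite attachment of 2- and 3-handles, and it has the same ends as the page. By Theorem 1, it remains to stabilize any ribbon with space of ends $E$ to $\Sigma_E$.

In each disk, and for each cutting arc $a$ on its boundary, attach a band whose feet lie immediately before and after $a$. Every boundary component is now a small circle through the endpoints of a cutting arc, or lies in one piece. Two further bands with interlaced feet give each piece positive genus. ∎

In particular, one big mapping class group describes all one-ended contact 3-manifolds.

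### Relation to the compact theory

For compact pages, Theorem 1 is due to Thurston–Winkelnkemper [TW] and Giroux [G02]. Detailed proofs of the stabilization statement are given in [BHH, LSV, LV2]. The closest earlier result is the correspondence for compact manifolds with convex boundary, due to Honda, Kazez and Matić [HKM09]; see also [BHH]. We use it without reproving it (Theorem 16). Earlier work on open contact 3-manifolds, such as [E91, Tr], concerns invariants of tame ends. To our knowledge the noncompact case of Theorem 1 is new.

There are two obstacles to leaving the compact setting. First, Gray stability fails on open manifolds, and both uniqueness of the supported structure and flexibility of convex surfaces depend on it. We use (S2) to construct functions that grow arbitrarily fast but vary slowly along leaves. They replace the large constants in the arguments of [TW] and [G00], and the resulting Gray flows are complete. Torisu's approach through Heegaard splittings [To] then becomes available.

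Second, applying the compact theorem along an exhaustion could change a fixed compact set infinitely often. Instead, we extract from each of two open books a sparse sequence of walls, and we build a third open book containing both sequences. This is a form of the familiar device of treating the even and odd layers of an open manifold separately.

### Organization

Section 2 develops convex surface theory for noncompact surfaces. Section 3 proves Theorem 1(a), and Section 4 proves parts (b) and (c). Theorem 2 and Proposition 3 are proved in Section 5. Since the closed case is known, $M$ and $\Sigma$ are noncompact from now on unless we say otherwise.

## 2. Proper foliations and flexibility of noncompact convex surfaces

In this section we prove Giroux flexibility for surfaces whose characteristic foliation does not run off to infinity.

### Slowly varying functions

Let $N$ be a noncompact manifold, possibly with boundary, singularly foliated by the orbits of a vector field. The foliation is *proper* if the leaves meeting any given compact set lie in a common compact set. A possibly time-dependent vector field is *leafwise* if it is tangent to the leaves and vanishes at the singular points and on $\partial N$. For a proper foliation, leafwise vector fields are complete.

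Fix a smooth proper function $h\colon N\to[0,\infty)$. An interval $[a,b]$ is a *barrier* if no leaf meets both $\{h\le a\}$ and $\{h\ge b\}$. If $[a,b]$ and $[c,d]$ are barriers with $b<c$, we call $h^{-1}[a,d]$ a *shell*. Being a shell depends only on the foliation inside the shell. A *sequence of shells* always consists of disjoint shells tending to infinity. Such a sequence exists if and only if the foliation is proper.

**Lemma 6.** *Given a sequence of shells, a time-independent leafwise vector field $Z$, and a continuous function $g$ on $N$, there is a smooth proper function $K\ge\max(1,g)$ such that $|ZK|\le K/2$ and $dK=0$ outside the shells.*

*Proof.* Let $[a_n,b_n]$ and $[c_n,d_n]$ be the barriers of the $n$-th shell, $n\geq 1$. For $n\ge0$ choose $m_n\ge1$ with $e^{m_n}\ge g$ on $\{h\le d_{n+1}\}$. Let $f_n\colon N\to[0,1]$ be smooth, equal to $0$ on $\{h\le b_n\}$ and to $1$ on $\{h\ge c_n\}$. Writing $Z^r$ for the flow of $Z$, set
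$$\chi_n=\frac1{2m_n}\int_0^{2m_n}f_n\circ Z^r\,dr .$$
The barriers force $\chi_n=0$ on $\{h\le a_n\}$ and $\chi_n=1$ on $\{h\ge d_n\}$. Also $|Z\chi_n|\le1/(2m_n)$. The function $K=\exp\big(m_0+\sum_{n\ge1}m_n\chi_n\big)$ has the required properties. ∎

### Forms adapted to a dividing set

Let $F$ be a connected noncompact surface, let $u\colon F\to\mathbb R$ have $0$ as a regular value, and put $\Gamma=u^{-1}(0)$. We allow two cases: either $\partial F=\emptyset$, or $\partial F=\Gamma$ and $u\ge0$. We assume that $\Gamma$ accumulates at every end of $F$. For a 1-form $\beta$ put
$$\Omega(\beta)=u\,d\beta+\beta\wedge du,$$
which equals $u^2d(\beta/u)$ off $\Gamma$. Replacing $(u,\beta)$ by $(fu,f\beta)$ multiplies $\Omega$ by $f^2$, so the particular choice of $u$ is immaterial.

Let $\mathcal L$ be the convex set of forms with $\Omega(\beta)>0$. For $\beta\in\mathcal L$, the equation $\iota_{Z_\beta}\Omega(\beta)=u\beta$ defines a leafwise vector field $Z_\beta$ for the foliation $\ker\beta$. We call $\beta$ *proper* if this foliation is proper.

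If $\beta_t$ is a path in $\mathcal L$ and $K$ is a function on $F\times I$, then $\alpha=\beta_t+Ku\,dt$ satisfies
$$\alpha\wedge d\alpha=\Big((K-Z_{\beta_t}K)\,\Omega(\beta_t)-\beta_t\wedge\partial_t\beta_t\Big)\wedge dt.\tag{1}$$

Recall that the Gray field of a path of contact forms $\alpha_s$ is the field $X_s\in\ker\alpha_s$ with $\iota_{X_s}d\alpha_s=-\partial_s\alpha_s$ on $\ker\alpha_s$. Evaluating this equation on $X_s$ gives the following.

> $(*)$ If $\partial_s\alpha_s$ is a function times $u\,dt$, then $X_s$ is leafwise for the foliation of $F\times I$ by the characteristic foliations of the slices $F\times\{t\}$.

**Lemma 7.** *Let $Q$ be a compact subset of an open set $O\subset F$. If every point of $Q$ can be joined to $\Gamma$ within $O$, then there is a 1-form $\gamma$ with compact support in $O$ such that $\Omega(\gamma)\ge0$ everywhere and $\Omega(\gamma)>0$ on $Q$. This also holds for closed $F$.*

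*Proof.* Thicken a path from $q\in Q$ to $\Gamma$ to an oriented coordinate rectangle $\{|x|,|y|\le1\}\subset O$, or its upper half if $\partial F=\Gamma$. We arrange that $u=fy$ with $f>0$, and that $|x|,|y|<1$ at $q$. Let $\chi$ be a bump function, positive exactly on $(-1,1)$, with $y\chi'(y)\le0$. Then
$$\Omega\big(f\chi(x)\chi(y)\,dx\big)=f^2\chi(x)\big(\chi(y)-y\chi'(y)\big)\,dx\wedge dy$$
is nonnegative, and positive at $q$. Take a finite sum of such forms. ∎

Two forms in $\mathcal L$ are *linked* if they agree on a sequence of shells. All their convex combinations then have these shells and are proper.

**Lemma 8.** *(a) Let $\{c_j\}$ be a locally finite family of disjoint curves that cuts $F$ into compact pieces. Assume that they are circles meeting $\Gamma$ transversely twice if $\partial F=\emptyset$, and arcs if $\partial F=\Gamma$. Then there is a proper $\beta\in\mathcal L$ such that, in coordinates near each $c_j=\{x=0\}$, the form $\beta+u\,dt$ is a positive multiple of*
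$$\cos y\,dx+\sin y\,dt.\tag{2}$$

*(b) For any two proper forms $\beta_0,\beta_1\in\mathcal L$, some form in $\mathcal L$ is linked to both.*

*Proof.* (a) Choose oriented coordinates near $c_j$ with $u=f\sin y$ and $f>0$, and put $\beta=f\cos y\,dx$ there. Then $\Omega(\beta)=f^2dx\wedge dy$. Extend $\beta$ arbitrarily. Every component of $F\setminus\bigcup c_j$ meets $\Gamma$, so adding in each a large multiple of a form from Lemma 7 makes $\Omega(\beta)$ positive. Leaves do not cross the $c_j$, so $\beta$ is proper.

(b) Suppose a shell $S_n=h^{-1}[a_n,d_n]$ for $\beta_{n\bmod2}$ has been chosen. Since $\Gamma$ accumulates at every end, for large $e>d_n$ each point of $Q_n=h^{-1}[e,e+1]$ can be joined to $\Gamma$ in $\{h>d_n\}$. Let $\gamma_n$ be the resulting form from Lemma 7. Choose the next shell $S_{n+1}$, for $\beta_{n+1\bmod2}$, beyond the support of $\gamma_n$. For every $n$, interpolate from $\beta_{n\bmod2}$ to $\beta_{n+1\bmod2}$ across $Q_n$ and add a large multiple of $\gamma_n$. The result lies in $\mathcal L$ and equals $\beta_{n\bmod 2}$ on $S_n$. ∎

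### Collars and flexibility

Now let $\partial F=\emptyset$, and let $F$ be properly embedded in $(M,\xi=\ker\alpha)$. We call $F$ *properly convex* with dividing set $\Gamma$ if $\alpha|_F$ is a proper element of $\mathcal L$.

Two contact structures that induce the same oriented characteristic foliation on $F$ agree near $F$ after an isotopy fixing $F$ pointwise [G91]. This does not require compactness: the Moser field in the proof vanishes along $F$, so it can be cut off to be complete. It gives an invariant neighborhood of variable thickness, which we now improve.

**Lemma 9.** *Every neighborhood of a properly convex surface $F$ contains a closed collar $F\times[-2,2]$ on which $\xi=\ker(\beta+u\,dt)$ for some proper $\beta\in\mathcal L$.*

*Proof.* Put $\beta_0=\alpha|_F$ and $Z=Z_{\beta_0}$. Identify a small neighborhood of $F$ with a neighborhood of $F\times\{0\}$ in $(F\times\mathbb R,\ker(\beta_0+u\,dt))$. Take $\varepsilon=1/K$, with $K$ from Lemma 6 so large that $\{|t|\le3\varepsilon\}$ lies in this neighborhood and is closed in $M$. Then $|Z\varepsilon|\le\varepsilon/2$.

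Let $X$ be the contact vector field with Hamiltonian $\varepsilon u$. It is invariant under translation in $t$. Off $\Gamma\times\mathbb R$ we have
$$X=(\varepsilon-Z\varepsilon)\,\partial_t+X_\varepsilon,\qquad\text{where }\iota_{X_\varepsilon}d(\beta_0/u)=-d\varepsilon.$$
By continuity, $X\varepsilon=0$ and $\varepsilon/2\le dt(X)\le3\varepsilon/2$ everywhere. The level sets of $\varepsilon$ in $F$ are compact. So $X$ is complete, and each of its orbits crosses $F\times\{0\}$ exactly once.

Thus $(p,t)\mapsto X^t(p,0)$ is a diffeomorphism of $F\times\mathbb R$. It maps $F\times[-2,2]$ into $\{|t|\le3\varepsilon\}$ and pulls the contact structure back to $\ker(\beta_0+\varepsilon u\,dt)$. Take $\beta=K\beta_0$. ∎

**Lemma 10.** *Let $\beta,\beta'\in\mathcal L$ be proper and $a<c<b$. There is an isotopy of $F\times[a,b]$, stationary near the boundary, that takes $\ker(\beta+u\,dt)$ to a contact structure equal to $\ker(\beta'+u\,dt)$ on $F\times[c-\delta,c+\delta]$ for some $\delta>0$.*

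*Proof.* By Lemma 8(b) it suffices to treat linked forms and apply that case twice. Choose $\rho,\sigma\colon[a,b]\to[0,1]$ vanishing near $a$ and $b$, with $\rho=1$ and $\sigma=0$ near $c$, and with $\sigma=1$ on the support of $\rho'$. For $s\in[0,1]$ put $\beta_{s,t}=\beta+s\rho(t)(\beta'-\beta)$. Apply Lemma 6 to $Z_\beta$ and the common shells, with $K$ so large that
$$\tfrac12K\,\Omega(\beta_{s,t})>\beta_{s,t}\wedge\partial_t\beta_{s,t}\qquad\text{for all }s,t.$$
Since $dK$ vanishes outside the shells, $Z_{\beta_{s,t}}K=Z_\beta K$. By (1), the two consecutive paths
$$\beta+\big(1+s\sigma(t)(K-1)\big)u\,dt\qquad\text{and}\qquad\beta_{s,t}+\big(1+\sigma(t)(K-1)\big)u\,dt$$
consist of contact forms. The Gray field of the first path is complete by $(*)$. That of the second vanishes on $S\times[a,b]$ for each common shell $S$, so it is complete too. Both fields vanish near the boundary. ∎

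## 3. The contact structure of an open book

In this section we prove Theorem 1(a). We also characterize $\xi_\varphi$ by a Heegaard splitting, as Torisu [To] did for closed manifolds.

### 3.1. Products and splittings

**Lemma 11.** *A ribbon $\Sigma$ is cut into compact disks by a locally finite family of disjoint arcs.*

*Proof.* Given a compact set $C$, choose a compact subsurface $S$ containing a neighborhood of $C$, so large that each circle in its frontier can be joined to $\partial\Sigma$ in $\Sigma\setminus C$. If there is such a circle, then some path in $\Sigma\setminus C$ runs from $\partial\Sigma$ or a frontier arc to a frontier circle and otherwise avoids the frontier. Adding or removing a band along this path lowers the number of frontier circles. So we may assume the frontier consists of arcs.

The frontiers of an exhaustion by such subsurfaces cut $\Sigma$ into compact pieces. Every boundary circle of a piece contains a segment of $\partial\Sigma$, so finitely many further arcs cut the piece into disks. ∎

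For a possibly compact or disconnected ribbon $\Sigma$, let $H(\Sigma)$ be $\Sigma\times[0,1]$ with each segment $\{x\}\times[0,1]$, $x\in\partial\Sigma$, collapsed. Its boundary consists of two copies $R_\pm$ of $\Sigma$ meeting along a suture $\Gamma$. We call such a sutured manifold a *product*. A *product disk* is a properly embedded disk whose boundary crosses the suture twice. By Lemma 11, a product is cut into balls by a locally finite family of product disks. Conversely, a locally finite union of compact products glued along product disks is a product, because each product structure can be isotoped so that these disks have the form $a\times[0,1]$.

A *splitting* of $M$ is a decomposition $M=U\cup V$ into two products that meet along their common boundary $F=R_+\cup_\Gamma R_-$. We orient $F$ as $\partial U$. The product structures give maps $p_V\colon R_+\to R_-$ and $p_U\colon R_-\to R_+$, and hence an open book $(R_+,p_Up_V)$ for $M$. These maps are determined up to homotopy relative to $\Gamma$. They are therefore determined up to isotopy, by the Alexander method applied to the arcs of Lemma 11. Conversely, the pages $\theta=0$ and $\theta=\frac12$ give a splitting of $M_\varphi$.

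A contact structure is *compatible* with a splitting if $F$ is properly convex with $R_\pm=\{\pm u\ge0\}$ and $M\setminus F$ is tight.

We use compact convex surface theory as in [G91, H00] and [LV1, §2]. Corners along Legendrian curves are rounded or introduced without mention, and compact convex surfaces may be moved through convex surfaces. When infinitely many such modifications are made at once, their supports are disjoint and locally finite. A *convex product disk* has Legendrian boundary and a single dividing arc.

**Lemma 12.** *Let $\xi$ be compatible with a splitting and let $\beta'\in\mathcal L$ be proper. Then $\xi$ is isotopic to a compatible contact structure equal to $\ker(\beta'+u\,dt)$ on a collar of $F$.*

*In particular, given a locally finite family of disjoint product disks in $U$ and $V$ whose boundaries cut $F$ into compact pieces, we can arrange that they are all convex product disks.*

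*Proof.* Take a collar from Lemma 9 and apply Lemma 10 on $F\times[-1,1]$ with $c=0$. The new structure on $U$ embeds in $(U\cup F\times[0,1),\xi)$. Let $\rho\ge0$ be supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. The contact vector field $-\rho(t)\partial_t-\rho'(t)Z_\beta$ is complete because $\beta$ is proper. Its time-one map sends $U\cup F\times[0,1)$ into $\operatorname{int}U$. So the new structure is tight on $U$, and likewise on $V$.

For the last statement, take $\beta'$ from Lemma 8(a), make the disks vertical near $F$, and perturb them to be convex. By tightness each has a single dividing arc. ∎

**Proposition 13.** *Two contact structures compatible with the same splitting are isotopic.*

*Proof.* By Lemma 12 we may assume that they induce the same foliation on $F$, and then that they agree on a collar as in Lemma 9. Choose product disks that cut $U$ into balls. Apply Lemma 10 on $F\times[-1,0]$ to both structures at once, so that on $F'=F\times\{-\frac12\}$ the boundaries of these disks have the form (2).

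The product bounded by $F'$ lies in $\operatorname{int}U$, so it is tight for both structures. Make the disks convex for each structure, keeping a neighborhood of $F'$ fixed. Each disk has one dividing arc. By compact Giroux flexibility, the two structures can be made to agree near the disks. They now differ only inside a locally finite family of disjoint tight balls, where they are isotopic relative to the boundary [E92]. Do the same in $V$, using $F\times[0,1]$. ∎

### 3.2. Supported structures are compatible

**Proposition 14.** *A contact structure supported by an open book with ribbon page is compatible with the associated splitting.*

*Proof.* Let $\alpha$ be as in (S1) and put $\beta=\alpha|_F$. Then $\pm d\beta>0$ on the interior of $R_\pm$, and the leaves of $\beta$ cross $B$ transversely from $R_+$ to $R_-$. Choose $u$ equal to $\pm1$ outside a collar of $B$, nonincreasing along the leaves, and vanishing transversely on $B$. Then $\Omega(\beta)>0$. A leaf crosses $B$ at most once, so two applications of (S2) show that $\beta$ is proper.

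It remains to exclude an overtwisted disk in $M_\varphi\setminus F$. After blowing up the binding, such a disk lies in the interior of a block of pages $\Sigma\times[a,b]$, where $\alpha=\beta_t+G\,dt$. As in the previous paragraph, there is a defining function $\tilde u$ for $\partial\Sigma\times[a,b]$ with $\tilde u\,d\beta_t+\beta_t\wedge d\tilde u>0$ on every page. Fix a defining function $u$ for $\partial\Sigma$ and multiply $\alpha$ by $u/\tilde u$. Then $\beta_t\in\mathcal L$ for all $t$.

The forms $\alpha_s=\alpha+su\,dt$ satisfy
$$\alpha_s\wedge d\alpha_s=\alpha\wedge d\alpha+s\,\Omega(\beta_t)\wedge dt.$$
They are contact in the interior for $s\ge0$, and up to the boundary for $s>0$. The Gray flow is defined near the disk for a short time. By $(*)$ and (S2), it is then defined for all time and keeps the disk in a compact set. Hence there is a compact connected $P\subset\Sigma$, cut out by arcs, such that $\alpha_s$ is overtwisted on $P\times[a,b]$ for every $s\ge0$.

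Enlarge $P$ slightly across its frontier, round the corners, and add a handle to the new part. Let $S$ be the double of the resulting surface $P'$. No component of $\partial P'$ is contractible in $S$, and each point of $S\setminus P$ can be joined to $\partial P'$ in $S\setminus P$. Extend $u$ from $P$ to $S$ with regular zero set $\partial P'$, and extend $\beta_t$ and $G$ arbitrarily. By Lemma 7 we can change $\beta_t$ off $P$ so that $\Omega(\beta_t)>0$ on $S$. By convexity of this condition, we can extend to all $t\in\mathbb R$ with $\beta_t=\beta_a$ and $G=0$ for large $|t|$.

For large $s$, the straight line from $\beta_t+(G+su)\,dt$ to $\beta_a+su\,dt$ is a compactly supported deformation of contact forms on $S\times\mathbb R$. The last form is tight by Giroux's criterion [H00, Theorem 3.5]. By Gray's theorem so is the first, a contradiction. ∎

### 3.3. Existence

**Proposition 15.** *Every open book with ribbon page supports a contact structure.*

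*Proof.* Let $\varphi$ be the identity on a collar of $\partial\Sigma$, and let $u$ be a defining function for $\partial\Sigma$ that equals $1$ outside this collar. By Lemmas 11 and 8(a), there is a proper $\beta_0\in\mathcal L$. By Lemma 8(b), it is joined to $\beta_1=\varphi^*\beta_0$ by two segments between linked forms. Parametrize them as a smooth path $\beta_\theta$ that is stationary near its ends.

The foliations $\ker\beta_\theta$ form a foliation of the mapping torus $N$. It is proper, because the forms in each segment share a sequence of shells. Apply Lemma 6 on $N$ to the field $Z_{\beta_\theta}$. By (1), for suitable $K$ the form $\alpha=\beta_\theta+Ku\,d\theta$ is contact on $N$, including $\partial N$. Moreover, $d(\alpha/u)$ is positive on the open pages.

Choose a positive coordinate $x$ on each component of $\partial\Sigma$, regard it as a function on $\partial N$, and extend it nearby to be constant on leaves. There $\alpha=f(dx+v\,d\theta)$, with $f>0$ and $v=0$ on $\partial N$. The contact condition says that $(x,v,\theta)$ are collar coordinates. Setting $v=r^2$ collapses $\partial N$ to the binding, across which $dx+r^2d\theta$ extends as a contact form. By uniqueness of fibered collars, the result is $M_\varphi$ with its open book. Condition (S2) holds by construction.

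Near the binding, $\alpha/u=(dx+v\,d\theta)/w$, where $w=u/f$ and $\partial_vw>0$. In a smaller neighborhood, replace $w$ by a positive function that still has positive $v$-derivative and equals $\delta(x)(1+v)$ near $v=0$. This is possible for a small positive function $\delta$. The resulting form is smooth on $M_\varphi$ and satisfies (S1). ∎

*Proof of Theorem 1(a).* For ribbons, combine Propositions 13, 14 and 15. Conversely, suppose that (S1) and (S2) hold and that $\Sigma$ is not a ribbon. Then for some compact $C\subset\Sigma$, an unbounded component $O$ of $\Sigma\setminus C$ misses $\partial\Sigma$. By (S2), the leaves through a disk far out in $O$ avoid a neighborhood of $C$ and stay in a compact subset of $O$. The Liouville flow of $\alpha|_\Sigma$ keeps the disk in this set of finite area while expanding its area exponentially. This is impossible. ∎

## 4. Walls and the proof of the correspondence

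In this section we prove the rest of Theorem 1. By Section 3, a splitting compatible with $(M,\xi)$ gives an open book with $(M_\varphi,\xi_\varphi)\cong(M,\xi)$, and every such open book arises this way. We may therefore work with splittings.

### 4.1. Input from the compact case

A *tight product* is a product with a tight contact structure whose boundary is convex and divided by the suture. We use two standard facts.

**Gluing** ([To], [H02], [LV1, §§2–3]). The tight structure on a compact product is unique up to convex isotopy of the boundary, and it is that of a standard neighborhood of a Legendrian graph. Gluing compact tight products along convex product disks gives a tight product. The same holds for locally finite gluings, since overtwisted disks are compact.

**Drilling** ([HKM09, §3], [LV1, §3]). Let $H$ be a compact tight product, with product map $p\colon R_+\to R_-$ as for a piece of $V$. Legendrian realize an arc $d$ in $R_+$ or $R_-$. Push it into $H$ as a Legendrian arc $c$ with endpoints on $\Gamma$, and remove a standard neighborhood $N(c)$. The result is a tight product in which each of $R_\pm$ has gained a band. Identify the two bands through $N(c)$, and extend $p$ accordingly. Then the new product map is $p\circ\tau$, where $\tau$ is the positive twist about the union of $d$, carried to $R_+$, and the core of the band. We call this operation a *drilling*.

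Let $X$ be a compact connected contact manifold with nonempty convex boundary. A *skeleton* of $X$ is a standard neighborhood $N$ of a Legendrian graph, whose univalent vertices lie on the dividing set of $\partial X$, such that the closure of $X\setminus N$ is a tight product. The disks $N\cap\partial X$ are its *feet*.

**Theorem 16** ([HKM09, Theorems 1.1 and 1.2]). *Every such $X$ has a skeleton. If two skeleta have disjoint graphs, then there is a Legendrian graph $L$ containing both graphs whose standard neighborhood is obtained from either skeleton by finitely many drillings of the complement.*

### 4.2. Walls

A *wall* in $(M,\xi)$ consists of a compact, possibly disconnected, tight product $W\subset M$ and a finite family $\mathcal D$ of disjoint convex product disks in $M\setminus\operatorname{int}W$. A *wall system* is a locally finite sequence of disjoint walls such that every compact set is separated from infinity by all but finitely many of them. Any infinite subsequence of a wall system is a wall system.

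Remove the interiors of all the $W$ and cut along all the disks. The components are compact contact manifolds with convex boundary, which we call *rooms*. The copies of the disks on their boundaries are *scars*. Each scar meets the dividing set in one arc.

A compatible splitting *contains* a wall $(W,\mathcal D)$ if $W$ is cut off from $U$ by convex product disks, and $\mathcal D$ is a family of product disks in $V$ disjoint from them.

**Lemma 17.** *Every open contact 3-manifold has a wall system.*

*Proof.* Exhaust $M$ by compact submanifolds with convex boundary. It suffices to find, close to any closed convex surface $S$, a wall that contains a copy of $S$. As in the proof of [HKM09, Theorem 1.1], we puncture an invariant neighborhood $S\times[-1,1]$.

Choose a small disk $D_j\subset S$ on each dividing curve, meeting it in one arc. By flexibility, assume the form (2) near each $\partial D_j$. Put $S'=S\setminus\bigcup\operatorname{int}D_j$ and $W=S'\times[-1,1]$. The dividing set of $S'$ has no closed component, so $W$ is tight by Giroux's criterion.

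Cut $S'$ into disks along arcs that avoid its dividing set. To do so, first cut on both sides of each dividing arc, and then cut up the remaining regions. In the model (2), after rounding, each of the two dividing arcs on $\partial D_j\times[-1,1]$ makes half a turn. Hence for each cutting arc $a$, the boundary of $a\times[-1,1]$ meets the dividing set once on each vertical side and nowhere else. These product disks cut $W$ into tight balls, so $W$ is a product. Together with the disks $D_j\times\{0\}$, it forms a wall containing $S\times\{0\}$. ∎

**Lemma 18.** *Every wall system is contained in a compatible splitting. Conversely, if a compatible splitting $U\cup V$ contains a wall system, then the part of $U$ inside each room is a skeleton whose feet avoid the scars.*

*Proof.* Choose a skeleton in each room by Theorem 16. Slide its feet along the dividing set until they avoid the scars. This is done by a Legendrian isotopy in an invariant collar: in the model $dx+y\,dt$ near the dividing set, use the Legendrian arcs $x=g(t)$, $y=-g'(t)$.

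Let $U$ be the union of the skeleta and the products $W$ of the walls, and let $V$ be the closure of its complement. Then $U$ is glued from compact tight products along the feet, and $V$ is glued from compact tight products along the scars. So both are tight products. Their common boundary $F$ is convex. The Legendrian boundaries of the disks of the walls cut $F$ into compact pieces, so its characteristic foliation is proper.

For the converse, the parts of $U$ and $V$ in a room are cut off by convex product disks, so they are compact tight products. The part of $U$ is attached to the walls along product disks disjoint from the scars. It is therefore a standard neighborhood of a Legendrian graph with these disks as feet. (A ball with a single foot can be absorbed into the wall by an isotopy.) ∎

**Lemma 19.** *After an isotopy, every compatible splitting contains a wall system.*

*Proof.* Cut $U$ and $V$ into balls along locally finite families of product disks. Given a compact set $C$, choose finite unions $U_0\subset U$ and $V_0\subset V$ of these balls such that the interior of $U_0\cup V_0$ contains $C$ and every ball of $U$ that meets $C$.

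Let $\Phi$ be the frontier of $U_0\cup V_0$ in $M$. Let $\mathcal D$ consist of the disks that separate $V_0$ from the rest of $V$, and let $W$ be the union of the balls of $U$ that meet $\Phi$. Then
$$\textstyle\bigcup\mathcal D\subset\Phi\subset W\cup\bigcup\mathcal D .$$
So $W\cup\bigcup\mathcal D$ misses $C$ and separates it from infinity. The disks that separate $W$ from the rest of $U$ miss $\Phi$, and hence they miss $\mathcal D$.

Repeat this for an exhausting sequence of sets $C$, each containing the earlier $W$ and $\mathcal D$. The separating disks obtained in $U$ and $V$ are disjoint and locally finite, and their boundaries cut $F$ into compact pieces. By Lemma 12 they all become convex after one isotopy, which we may apply to the splitting instead of $\xi$. ∎

### 4.3. Proof of Theorem 1

*Proof of Theorem 1(b).* Lemmas 17 and 18 give a compatible splitting. ∎

*Proof of Theorem 1(c).* We first show that stabilization preserves the contact manifold. The cutting arcs of a stabilization give product disks in $V$, which we make convex by Lemma 12. They cut $V$ into compact tight products $H(Q)$. In each, realize the prescribed bands and twists by finitely many drillings away from these disks, and add the drilled handles to $U$.

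The new $V$ is tight because it lies in the old one. By Lemma 12, $U$ is, up to convex isotopy of its boundary, a locally finite union of tight balls glued along product disks. So is the new $U$, which is therefore tight. The new surface is convex, and the Legendrian boundaries of the disks still cut it into compact pieces. Thus the new splitting is compatible with the same contact structure. Its monodromy is $p_Up_V\prod_QA_Q=\varphi\prod_QA_Q$, as required.

Conversely, let $\mathcal S_0$ and $\mathcal S_1$ be splittings compatible with $(M,\xi)$. By Lemma 19 we may assume that they contain wall systems $\mathcal W_0$ and $\mathcal W_1$. Walls are compact and wall systems are locally finite. So, choosing walls alternately, we can pass to subsequences for which $\mathcal W_0$ and $\mathcal W_1$ are disjoint. Their union is a wall system. By Lemma 18, it is contained in a compatible splitting $\mathcal S$.

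We claim that the open books of $\mathcal S$ and $\mathcal S_i$ have a common stabilization, for $i=0,1$. Both splittings contain $\mathcal W_i$. By Lemma 18, they determine two skeleta $N,N'$ in each room $X$ of $\mathcal W_i$. A small Legendrian isotopy makes their graphs disjoint, and Theorem 16 gives a common extension $L_X$.

The graph $L_X$ may have new endpoints on scars. In each scar, choose a small disk centered on the dividing arc that misses these endpoints, and take all standard neighborhoods thin enough to miss it. A smooth isotopy of the sutured manifold $X$, supported near the scars and away from $N\cup N'$, expands these disks to the full scars. After applying it, all the drillings avoid the scars. The isotopy need not preserve $\xi$, since from here on only the splittings matter.

Perform the drillings in all rooms at once. Starting from either $\mathcal S$ or $\mathcal S_i$, we reach the same splitting up to isotopy. Its $U$ is the union of the products $W$ of $\mathcal W_i$ and the neighborhoods of the $L_X$. In either starting splitting, the disks of $\mathcal W_i$ correspond to arcs that cut the page into compact pieces, one for each room. Each piece undergoes finitely many drillings. This is a single positive stabilization, which proves the claim.

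Let $(\Sigma,\varphi)$ be the open book of $\mathcal S$, and write its two stabilizations from the claim as $(\Sigma_0,\varphi A_0)$ and $(\Sigma_1,\varphi A_1)$. Shorten the attaching intervals of the bands and move them by an isotopy in a collar of $\partial\Sigma$ on which $\varphi$ is the identity. In this way we arrange that the attaching intervals of each stabilization avoid those of the other, as well as its cutting arcs.

Put $\Sigma_{01}=\Sigma_0\cup_\Sigma\Sigma_1$. Then $(\Sigma_{01},\varphi A_0A_1)$ is a stabilization of $(\Sigma_0,\varphi A_0)$: cut along the arcs for $A_1$ and along the intervals where the bands of $\Sigma_0$ meet $\Sigma$. In the same way, $(\Sigma_{01},A_1\varphi A_0)$ is a stabilization of $(\Sigma_1,A_1\varphi)$, which is conjugate to $(\Sigma_1,\varphi A_1)$. Finally, $\varphi A_0A_1$ and $A_1\varphi A_0$ are conjugate. So the open books of $\mathcal S_0$ and $\mathcal S_1$ become conjugate after two stabilizations each. ∎

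**Remark 20.** Up to the end of the claim, the proof takes place in a fixed manifold $M$ and uses only ambient isotopies. It therefore also gives the embedded form of the correspondence: isotopy classes of contact structures on $M$ are in bijection with splittings of $M$ modulo isotopy and positive stabilization.

## 5. Tightness and the Dehn twist coefficient

In this section we prove Theorem 2 and Proposition 3. We use the following results.

* If $I$ is an essential arc starting on $\partial$ and $\varphi(I)$ is weakly to the right of $I$, then $\omega_\partial(\varphi)\ge0$ [FHT, Proposition 12].
* For any such $I$, $\omega_\partial(\varphi)$ is the supremum of the fractions $k/n$, $n\geq1$, for which $\varphi^n(I)$ is weakly to the right of $T_\partial^k(I)$. Here $T_\partial$ is the positive boundary twist [FHT, Remark 15].
* Composing with a right-veering class cannot decrease the DTC, and on compact surfaces the DTC is the fractional Dehn twist coefficient [FHT, Corollaries 17 and 5].
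* A compact partial open book that sends an arc strictly to the left defines an overtwisted contact manifold [HKM09, §4].
* Proposition 3 holds for compact $\Sigma$ [IK, Corollary 1.2].

Call $(S,P)$ *admissible* for $(\Sigma,\varphi)$ if $S$ and $P$ are compact subsurfaces cut out by arcs and $S$ contains a neighborhood of $P\cup\varphi(P)$. Then $(S,P,\varphi|_P)$ is a partial open book. Its contact manifold $X(S,P,\varphi|_P)$ is obtained by gluing the tight products $H(S)$ and $H(P)$, and it depends only on these data [HKM09].

**Lemma 21.** *For every admissible pair, $X(S,P,\varphi|_P)$ embeds in $(M_\varphi,\xi_\varphi)$. Every compact subset of $M_\varphi$ lies in such a submanifold.*

*Proof.* Extend the pair to an exhausting sequence of admissible pairs in which $P_{n+1}\cap\varphi(P_{n+1})$ contains a neighborhood of $S_n$. Consider the product disks that cut off $H(S_n)\subset U$ and $H(P_n)\subset V$. They are disjoint, and their boundaries cut $F$ into compact pieces. Make them convex by Lemma 12. The submanifolds $H(S_n)\cup H(P_n)$ then carry the required contact structures, and they exhaust $M_\varphi$. ∎

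The first statement also holds for compact $\Sigma$, by ordinary Legendrian realization.

*Proof of Theorem 2.* (1)⇒(2). Suppose that $\varphi$ sends an arc $a$ strictly to the left, and put $a$ and $\varphi(a)$ in minimal position. Choose an admissible pair in which $P$ is a neighborhood of $a$. Then $X(S,P,\varphi|_P)$ is overtwisted, and so is $\xi$ by Lemma 21.

(2)⇒(3). A noncompact ribbon has noncompact boundary, so some arc joins $\partial$ to another boundary component. This arc is essential and is sent weakly to the right. Hence $\omega_\partial(\varphi)\ge0$.

(3)⇒(1). We follow the argument used for closed manifolds in [HKM07]. Suppose that $\xi$ is overtwisted. Let $(S^3,\eta)$ be supported by the annulus with one negative twist. Choose $(S^3,\eta')$ so that $\eta'\#\eta$ is homotopic to the standard structure as a plane field. Then $\xi\#\eta'\#\eta$ differs from $\xi$ by a homotopy supported in a ball, which we may take disjoint from an overtwisted disk. By the relative form of Eliashberg's classification [E89], the two structures are isotopic.

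By Theorem 1(b), $\xi\#\eta'$ has an open book $(\Sigma,\varphi)$. Form the connected sum with $(S^3,\eta)$ at points of the bindings. The two sides of the resulting splitting are glued from tight products along product disks, and its surface is properly convex. So $\xi$ has an open book whose page is the boundary sum of $\Sigma$ and an annulus. Its monodromy is $\varphi T_\partial^{-1}$, where $\partial$ is the new boundary circle. Since $\varphi$ fixes an arc across the annulus, $\omega_\partial(\varphi)=0$. Hence $\omega_\partial(\varphi T_\partial^{-1})=-1$. ∎

*Proof of Proposition 3.* By Lemma 21 it suffices to show that each $X(S,P,\varphi|_P)$ is tight. Only finitely many boundary circles $\partial$ meet $S$. For each of them, choose an essential arc $I_\partial$ starting on $\partial$. Since $\omega_\partial(\varphi)>1$, there is an $n=n_\partial$ such that $\varphi^n(I_\partial)$ is weakly to the right of $T_\partial^{n+1}(I_\partial)$.

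Let $A$ be a compact connected subsurface bounded by circles that contains a neighborhood of $S$ and all arcs $\varphi^j(I_\partial)$ with $0\le j\le n_\partial$. Let $S'$ be a larger such subsurface that contains a neighborhood of $A\cup\varphi(A)$ and has only unbounded complementary components. Each of these components contains a boundary circle of $\Sigma$, which $\varphi$ fixes. Therefore each frontier circle $c$ of $A$ partitions the components of $\partial S'$ in the same way as $\varphi(c)$ does. As $S'$ is planar, $\varphi|_A$ extends to a diffeomorphism $\psi$ of $S'$ that fixes $\partial S'$ pointwise.

For $\partial$ meeting $S$, we have $\psi^{n_\partial}(I_\partial)=\varphi^{n_\partial}(I_\partial)$. The subsurface $S'$ is $\pi_1$-injective, so arcs are ordered in $S'$ as they are in $\Sigma$. Hence $\omega_\partial(\psi)\ge(n_\partial+1)/n_\partial>1$.

Compose $\psi$ with high powers of the twists about the other components of $\partial S'$, supported away from $S$. This leaves $\psi|_P=\varphi|_P$ unchanged and makes all coefficients exceed one. By [IK], the resulting closed contact manifold is tight. It contains $X(S,P,\varphi|_P)$, which is therefore tight as well. ∎
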